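\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{introremark}{Remark}[maintheorem]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\wH}{\widehat{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Frob}{Frob}
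\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[Integral representations in unit groups]{Integral representations in unit groups and class groups of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group $G$, we prove that every $\Z[G]$-lattice is a direct summand of the unit group of some unramified $G$-extension of number fields. We deduce this from the analogous theorem for finite $\Z[G]$-modules and ideal class groups. Both results rest on a deformation theorem, which replaces a product of number fields by a single field while retaining ideal classes, unramified extensions, and the Artin map between them. Finally, we determine which groups are direct summands of capitulation kernels.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

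Let $K/k$ be a \emph{$G$-extension}, that is, a Galois extension of number fields whose Galois group is identified with the finite group $G$. Minkowski \cite{minkowski} and Herbrand \cite{herbrand} determined the rational representation $\Q\otimes_\Z\calo_K^\times$, which depends only on the decomposition groups of the archimedean places. The integral representation $\calo_K^\times$ is much harder to describe. Brumer \cite{brumer} studied it for cyclic fields of prime degree, and Moser \cite{moser} for dihedral fields. In general, the exact sequences of Tate \cite{tate} and Ritter--Weiss \cite{ritter-weiss} tie it to the ideal class group $\Cl(K)$, and it enters the integral refinements of Stark's conjectures through the work of Chinburg \cite{chinburg}.

A \emph{$\Z[G]$-lattice} is a $\Z[G]$-module that is free of finite rank over $\Z$. Jones \cite{jones} proved that there are finitely many indecomposable $\Z[G]$-lattices if and only if, for every prime $p$, the Sylow $p$-subgroups of $G$ are cyclic of order at most $p^2$. Most groups therefore have a vast supply of lattices, and there is a natural inverse problem for units.

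\begin{problem}
Given a finite group $G$, which $\Z[G]$-lattices are direct summands of $\calo_K^\times$ for some $G$-extension $K/k$?
\end{problem}

The closest earlier work that we know fixes a prime $p$ and studies $\Z_p\otimes_\Z\calo_K^\times$. It is of two kinds.
\begin{itemize}
\item \textit{Restrictions.} Burns--Lim--Maire \cite{blm} and Kumon--Lim \cite{kumon-lim} control the indecomposable summands in terms of ramification and class groups, especially for cyclic $G$.
\item \textit{Constructions.} Ozaki \cite{ozaki} and Hajir--Maire--Ramakrishna \cite{hmr} realize every finite $p$-group as the Galois group of a $p$-class field tower. Their proofs produce free summands, known as Minkowski units, when $G$ is a $p$-group.\footnote{We also recall a preprint of Lim and Maire that uses such constructions to obtain infinitely many indecomposable summands for $p$-groups.}
\end{itemize}
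These constructions use successive extensions of degree $p$, along which one can follow the $p$-part of the class group. They give no control at a second prime. We solve the problem over $\Z$ for every finite group. Throughout, \emph{unramified} means unramified at every place, including the archimedean ones.

\subsection{Direct summands of unit groups}

Our first theorem says that every lattice occurs.

\begin{maintheorem}\label{thm:units}
Let
\begin{itemize}
\item $G$ be a finite group;
\item $M$ be a $\Z[G]$-lattice; and
\item $A$ be a finite $\Z[G]$-module.
\end{itemize}
Then there are infinitely many unramified $G$-extensions $K/k$, with $[K:\Q]$ fixed, such that $M$ is a direct summand of the $\Z[G]$-module $\calo_K^\times$ and $A$ is a direct summand of the $\Z[G]$-module $\Cl(K)$.
\end{maintheorem}

\begin{introremark}
The base field has to vary with $M$, since $[k:\Q]$ and $G$ bound the rank of $\calo_K^\times$. Our fields are totally imaginary. We do not control the complementary summands, so the theorem does not decide which lattices are isomorphic to a full unit group modulo torsion.
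\end{introremark}

\subsection{Direct summands of class groups}

Sonn \cite{sonn} realized every finite abelian group as a direct summand of a class group. We obtain Theorem~\ref{thm:units} from the following equivariant statement, which also prescribes the degree of the base field.

\begin{maintheorem}\label{thm:classes}
Let
\begin{itemize}
\item $G$ be a finite group;
\item $A$ be a nonzero finite $\Z[G]$-module; and
\item $k_0$ be a totally imaginary number field with class number prime to $|A|$, such as $\Q(i)$.
\end{itemize}
Then for every sufficiently large integer $d$, infinitely many extensions $k/k_0$ of degree $d$ have an unramified $G$-extension $K$ such that $A$ is a direct summand of the $\Z[G]$-module $\Cl(K)$.
\end{maintheorem}

\begin{introremark}
If $G$ and $A$ are $p$-groups for the same prime $p$, the existence of one such $K/k$ is immediate from \cite{ozaki, hmr}. We use that case as an input. The new content is the passage to arbitrary $G$ and to all primes at once.
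\end{introremark}

\subsection{From Galois algebras to fields}

If products of fields are allowed, one can induce from the Sylow subgroups of $G$ and use a separate factor for each prime. The next theorem turns such a product into a field. Galois algebras and their Artin maps are recalled in Section~\ref{subsec:algebras}.

\begin{maintheorem}\label{thm:deform}
Let
\begin{itemize}
\item $k_0$ be a totally imaginary number field;
\item $\Gamma$ be a finite group with an abelian normal subgroup $A$ and quotient $G:=\Gamma/A$;
\item $E$ be a nonzero \'etale $k_0$-algebra; and
\item $L_0/E$ be an unramified $\Gamma$-Galois algebra, with $K_0:=L_0^A$.
\end{itemize}
Then for every sufficiently large integer $d$, infinitely many field extensions $k/k_0$ of degree $d$ have an unramified $\Gamma$-extension $L$ with the following property. For $K:=L^A$, there is a $G$-equivariant homomorphism $j:\Cl(K_0)\to\Cl(K)$ such that
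\[
\Art_{L/K}\circ j=\Art_{L_0/K_0}.
\]
\end{maintheorem}

\begin{introremark}
The proof adapts known specialization methods. Moret-Bailly \cite{mb-skolem, mb-galois} uses divisors on curves to construct number fields and Galois extensions with prescribed local behavior. Gillibert--Levin \cite{gillibert-levin} specialize line bundles to ideal classes. Bilu--Gillibert \cite{bilu-gillibert} specialize covers near a rational point to obtain unramified extensions. These methods give subgroups or quotients of class groups. To obtain direct summands, we place all of $\Spec E$ in one fiber, and we transport ideal classes and Frobenius elements to a nearby fiber together.
\end{introremark}

\subsection{Indecomposable lattices and capitulation}

The \emph{capitulation kernel} of $K/k$ is the kernel of the natural map $\Cl(k)\to\Cl(K)$. Theorem~\ref{thm:units} has the following consequences.

\begin{maincorollary}\label{cor:applications}
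Let $G$ be a finite group.
\begin{enumerate}[(i)]
\item For every prime $p$, every $\Z_p[G]$-lattice is a direct summand of $\Z_p\otimes_\Z\calo_K^\times$ for some unramified $G$-extension $K/k$.
\item Only finitely many indecomposable $\Z[G]$-lattices are direct summands of unit groups of $G$-extensions if and only if, for every $p$, the Sylow $p$-subgroups of $G$ are cyclic of order at most $p^2$.
\item A finite abelian group is a direct summand of the capitulation kernel of some unramified $G$-extension if and only if it is killed by $|G|$.
\end{enumerate}
\end{maincorollary}

\subsection{Proof overview and organization}

In Section~\ref{sec:curves}, we realize a Galois algebra inside a geometrically irreducible cover of curves, and we compare nearby fibers of a finite map over a local field.

Section~\ref{sec:deform} proves Theorem~\ref{thm:deform}. We choose a function $h$ on the curve with simple zeros along $\Spec E$ and one further zero, of high order, at a point where the cover splits. The field $k$ is the fiber of $h$ at a highly divisible integer. We control finitely many primes by comparing this fiber with the zero fiber, and all other primes by good reduction.

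In Section~\ref{sec:classes}, we build a suitable Galois algebra from the theorem of Ozaki and deduce Theorem~\ref{thm:classes}.

Section~\ref{sec:units} proves Theorem~\ref{thm:units} and Corollary~\ref{cor:applications}. Class field theory and duality turn a summand of the class group into maps $M\to\calo_K^\times\to M$ whose composite is the identity up to a trace. We enlarge the Galois group to make this trace divisible by $|G|$, and we finish with a theorem of Roiter and Jacobinski.

\section{Galois algebras and covers of curves}\label{sec:curves}

In this section, $k_0$ is a number field and $\Gamma$ is a finite group. We first fix our conventions and then prove two geometric lemmas.

\subsection{Galois algebras and the Artin map}\label{subsec:algebras}

An \emph{\'etale $k_0$-algebra} is a finite product of finite field extensions of $k_0$. Its group of fractional ideals and its class group are the direct sums of those of its factors.

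Let $E$ be an \'etale $k_0$-algebra. A \emph{$\Gamma$-Galois algebra} over $E$ is an $E$-algebra $L$ with an action of $\Gamma$ that makes $\Spec L\to\Spec E$ a $\Gamma$-torsor. It is \emph{split} if it is isomorphic to $\Map(\Gamma,E)$. It is \emph{unramified} if each field factor of $L$ is unramified over the factor of $E$ below it. We reserve the term $\Gamma$-extension for fields.

Suppose that $L/E$ is unramified. Let $A$ be an abelian normal subgroup of $\Gamma$, and set $K:=L^A$. All primes of $L$ above a prime $\mfp$ of $K$ have the same Frobenius element $\Frob_\mfp\in A$. By Artin reciprocity on each factor of $K$, the assignment $\mfp\mapsto\Frob_\mfp$ defines a homomorphism
\[
\Art_{L/K}:\Cl(K)\longrightarrow A.
\]
It is equivariant for $\Gamma/A$, which acts on $A$ by conjugation.

\subsection{A curve through a Galois algebra}

The following lemma is a standard application of Bertini's theorems.

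\begin{lemma}\label{lem:curve}
Let $L$ be a $\Gamma$-Galois algebra over a nonzero \'etale $k_0$-algebra $E$. There are smooth, affine, geometrically irreducible curves $\wt X$ and $X$ over $k_0$, a $\Gamma$-torsor $\wt X\to X$, and a closed immersion $\Spec E\to X$ such that $\wt X\times_X\Spec E\cong\Spec L$ as $\Gamma$-torsors.
\end{lemma}

\begin{proof}
We first allow any positive dimension, and then cut down to a curve.

Regard $L$ as a finite-dimensional representation of $\Gamma$ over $k_0$. The surjection $\Sym_{k_0}(L)\to L$ embeds $\wt Z:=\Spec L$ equivariantly in an affine space $V$. Since $\Gamma$ acts freely on $\wt Z$, some regular function on $V$ equals $1$ on $\wt Z$ and vanishes on the fixed locus of every nonidentity element of $\Gamma$. Let $\wt Y\subset V$ be the open set where no $\Gamma$-translate of this function vanishes.

Then $\wt Y$ is smooth, affine, and geometrically irreducible, and $\wt Y\to Y:=\wt Y/\Gamma$ is a $\Gamma$-torsor. Taking $\Gamma$-invariants is exact in characteristic $0$, so $Z:=\Spec E$ is a closed subscheme of $Y$. The map $\wt Z\to\wt Y\times_YZ$ is a morphism of torsors and hence an isomorphism.

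Suppose that $\dim Y\geq2$. Let $g_1,\dots,g_a$ generate the ideal of $Z$, and let $y_1,\dots,y_b$ generate the $k_0$-algebra $\calo(Y)$. The linear system spanned by the $g_i$ and the $g_iy_l$ has base locus $Z$, and it defines an immersion of $Y\smallsetminus Z$ into a projective space. Let $Y_1$ be a general member defined over $k_0$, and let $\wt Y_1$ be its preimage in $\wt Y$.

By Bertini's smoothness theorem, $Y_1$ is smooth outside $Z$. It is also smooth along $Z$, because the differentials of the $g_i$ span the cotangent space at each of the finitely many geometric points of $Z$. The image of $\wt Y\smallsetminus\wt Z$ in the projective space has dimension at least $2$. Hence $\wt Y_1\smallsetminus\wt Z$ is geometrically irreducible by Bertini's irreducibility theorem \cite[Th\'eor\`eme~6.10]{jouanolou}. Since $\wt Y_1$ has pure positive dimension and $\wt Z$ is finite, $\wt Y_1$ is geometrically irreducible too. We replace $Y$ by $Y_1$ and repeat until the dimension is $1$.
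\end{proof}

\subsection{Nearby fibers}

We will need an equivariant form of Krasner's lemma that allows a nonreduced fiber. Let $\wt R$ be a finite free algebra over a polynomial ring $k_0[h]$, on which $\Gamma$ acts by $k_0[h]$-algebra automorphisms. Let $v$ be a finite place of $k_0$, and let $\Omega$ be an algebraic closure of the completion $k_{0,v}$. For $t\in k_0$, define the finite set
\[
\Phi_t:=\Hom_{k_0\text{-alg}}\bigl(\wt R/(h-t),\Omega\bigr).
\]
It carries commuting actions of $\Gamma$ and $\Gal(\Omega/k_{0,v})$. We write $f(P)$ for the value of $f\in\wt R$ at $P\in\Phi_t$. For $z\in\Phi_0$, let $n(z)$ be the length of the local ring of $\Omega\otimes_{k_0}\wt R/(h)$ at $z$.

\begin{lemma}\label{lem:nearby}
Let $f_1,\dots,f_s\in\wt R$ and let $\varepsilon>0$. If $|t|_v$ is sufficiently small and $\wt R/(h-t)$ is reduced, then there is a map $c:\Phi_t\to\Phi_0$ such that:
\begin{enumerate}[(i)]
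\item $c$ commutes with $\Gamma$ and with $\Gal(\Omega/k_{0,v})$;
\item $c^{-1}(z)$ has exactly $n(z)$ elements for every $z\in\Phi_0$; and
\item $|f_a(P)-f_a(c(P))|_v<\varepsilon$ for every $a$ and every $P\in\Phi_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic polynomial of multiplication by $f\in\wt R$ is monic with coefficients in $k_0[h]$. At $h=t$, its roots are the values $f(P)$ for $P\in\Phi_t$. At $h=0$, its roots are the values $f(z)$, each counted $n(z)$ times. By continuity of roots, the first multiset tends to the second as $t\to0$.

The reduced quotient of $\wt R/(h)$ is \'etale over the infinite field $k_0$, so it is generated by the image of a single $y\in\wt R$. The values $y(z)$ are then distinct. For small $t$, define $c(P)$ to be the point $z$ for which $y(z)$ is nearest to $y(P)$. This map satisfies (ii), and it commutes with $\Gal(\Omega/k_{0,v})$ because that group acts by isometries.

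Any $f\in\wt R$ can be written as $q(y)+f'$, where $q$ is a polynomial over $k_0$ and $f'$ vanishes on $\Phi_0$. Applying the first paragraph to $y$ and $f'$ gives
\[
\max_{P\in\Phi_t}|f(P)-f(c(P))|_v\longrightarrow0\qquad\text{as }t\to0.
\]
This proves (iii). Taking $f$ to be a $\Gamma$-translate of $y$ shows that $y(\gamma P)$ is close to $y(\gamma c(P))$ for every $\gamma\in\Gamma$. Hence $c(\gamma P)=\gamma c(P)$ for small $t$.
\end{proof}

\section{Deforming a Galois algebra to a field}\label{sec:deform}

We now prove Theorem~\ref{thm:deform}. The set of bad primes will be chosen after the function $h$, and we have no control over it. This causes no difficulty, because $L_0/E$ is unramified at every prime.

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
\emph{Step 1. A presentation of $\Cl(K_0)$.}
Choose a finite set $S_0$ of finite places of $k_0$ such that the primes of $K_0$ above $S_0$ generate $\Cl(K_0)$. Let $I_0$ be the free abelian group on these primes. Choose $x_1,\dots,x_s\in K_0^\times$ whose principal ideals generate the kernel of $I_0\to\Cl(K_0)$. In particular, each $x_a$ is a unit outside $S_0$.

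\emph{Step 2. The curve.}
We apply Lemma~\ref{lem:curve} to the $\Gamma$-Galois algebra $L_0\times\Map(\Gamma,k_0)$ over $E\times k_0$. We obtain a $\Gamma$-torsor $\wt X\to X$, a closed subscheme $Z=\Spec E$ of $X$ with preimage $\Spec L_0$, and a point $z_0\in X(k_0)$ outside $Z$ over which the torsor splits.

Choose $f_a\in\calo(\wt X)$ that equals $x_a$ above $Z$ and equals $1$ above $z_0$. After averaging over $A$, we may assume that $f_a$ is $A$-invariant. We remove from $X$ the images of the zeros of the $f_a$. This does not affect $Z$ or $z_0$, and the $f_a$ become units on $\wt X$.

\emph{Step 3. The function $h$.}
Let $\overline X$ be the smooth completion of $X$, let $g$ be its genus, and let $B$ be the reduced divisor $\overline X\smallsetminus X$. Fix any integer
\[
d>2g+\deg B+\deg Z,
\]
and set $D:=Z+(d-\deg Z)z_0$. Since $\deg(D-B)\geq2g$, the Riemann--Roch theorem shows that $\calo(D-B)$ is generated by its global sections. As $k_0$ is infinite, there is a rational function on $\overline X$ that has polar divisor exactly $D$ and vanishes on $B$. Let $h$ be its reciprocal.

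Then $h:\overline X\to\mathbb{P}^1$ has degree $d$ and zero divisor $D$, and $h^{-1}(\mathbb{A}^1)\subset X$. Write $h^{-1}(\mathbb{A}^1)=\Spec R$, and let $\Spec\wt R$ be its preimage in $\wt X$. Both $R$ and $\wt R$ are finite free over $k_0[h]$.

\emph{Step 4. The specialization.}
By clearing denominators, we find a finite set $S\supset S_0$ of finite places of $k_0$ and models $\mathcal{R}\to\wt{\mathcal{R}}$ of $R\to\wt R$ over the ring $\calo_{k_0,S}$ of $S$-integers such that
\begin{itemize}
\item $\mathcal{R}$ is finite over $\calo_{k_0,S}[h]$;
\item $\wt{\mathcal{R}}$ is finite \'etale over $\mathcal{R}$; and
\item every $f_a$ is a unit of $\wt{\mathcal{R}}$.
\end{itemize}
For each $v\in S$, we apply Lemma~\ref{lem:nearby} with $\varepsilon$ smaller than all the numbers $|f_a(z)|_v$ for $z\in\Phi_0$. Choose a positive integer $N$ such that every $t\in N\Z$ is small enough for the lemma at every $v\in S$.

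Let $k_1/k_0$ be any finite extension. Since $\wt X$ is geometrically irreducible, $\wt R\otimes_{k_0}k_1$ is a domain, and it is finite over $\Q[h/N]$. Hilbert's irreducibility theorem therefore gives $t\in N\Z$ such that $(\wt R\otimes_{k_0}k_1)/(h-t)$ is a field. Define
\[
k:=R/(h-t),\qquad L:=\wt R/(h-t),\qquad K:=L^A.
\]
Then $[k:k_0]=d$, and $L/k$ is a $\Gamma$-extension. Let $\xi_a\in K^\times$ be the image of $f_a$. The field $k$ is linearly disjoint from $k_1$ over $k_0$. Since $d>1$ and $k_1$ is arbitrary, we obtain infinitely many fields $k$ in this way.

\emph{Step 5. The places outside $S$.}
The image of $\mathcal{R}$ in $k$ is integral over $\calo_{k_0,S}$, so it lies in the ring $\calo_{k,S}$ of $S$-integers of $k$. Thus $\wt{\mathcal{R}}\otimes_{\mathcal{R}}\calo_{k,S}$ is a finite \'etale $\calo_{k,S}$-algebra with generic fiber $L$, in which each $\xi_a$ is a unit. It follows that $L/k$ is unramified, and each $\xi_a$ is a unit, at every finite place not above $S$. No archimedean place ramifies, because $k$ is totally imaginary.

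\emph{Step 6. The places in $S$.}
Let $v\in S$, and let $c:\Phi_t\to\Phi_0$ be the map of Lemma~\ref{lem:nearby}. The function $h$ has simple zeros along $Z$, and $\wt R/R$ is \'etale. Hence $n(z)=1$ at the points above $Z$, and $c$ is a bijection over these points. The remaining points of $\Phi_t$ map equivariantly to the fiber above $z_0$, which is a single free $\Gamma$-orbit with trivial Galois action.

Translating from finite Galois sets to \'etale algebras, we obtain a $\Gamma$-equivariant decomposition
\begin{equation}\label{eq:local}
L\otimes_{k_0}k_{0,v}\cong(L_0\otimes_{k_0}k_{0,v})\times L_v',
\end{equation}
where $L_v'$ is a split $\Gamma$-Galois algebra over $(L_v')^\Gamma$. Since $L_0/E$ is unramified, $L/k$ is unramified above $v$. Together with Step~5, this proves that $L/k$ is unramified.

By our choice of $\varepsilon$, we have $|f_a(P)|_v=|f_a(c(P))|_v$ for all $P\in\Phi_t$. So $\xi_a$ has the same valuations as $x_a$ on the first factor of Equation~\ref{eq:local}, and it is a unit on the second.

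\emph{Step 7. The map $j$.}
Taking $A$-invariants in Equation~\ref{eq:local} makes $K_0\otimes_{k_0}k_{0,v}$ a $G$-stable direct factor of $K\otimes_{k_0}k_{0,v}$. Each prime $\mfp$ of $K_0$ above $S_0$ therefore determines a prime $j(\mfp)$ of $K$ with the same completion. This assignment is $G$-equivariant, and Equation~\ref{eq:local} gives
\[
\Frob_{j(\mfp)}=\Frob_\mfp.
\]
Extend $j$ linearly to $I_0$. Steps~5 and~6 compute the valuation of $\xi_a$ at every prime of $K$, and they show that $j((x_a))=(\xi_a)$. Hence $j$ induces a $G$-equivariant homomorphism $\Cl(K_0)\to\Cl(K)$, which satisfies $\Art_{L/K}\circ j=\Art_{L_0/K_0}$.
\end{proof}

\section{Direct summands of class groups}\label{sec:classes}

In this section, we prove Theorem~\ref{thm:classes}. We first solve the problem with a Galois algebra and then apply Theorem~\ref{thm:deform}.

\subsection{Induction from Sylow subgroups}

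We use Ozaki's theorem in the form proved by Hajir--Maire--Ramakrishna, which allows a prescribed base field.

\begin{theorem}[Ozaki \cite{ozaki}; Hajir--Maire--Ramakrishna \cite{hmr}]\label{thm:ozaki}
Let $p$ be a prime, $H$ a finite $p$-group, and $k_0$ a number field with class number prime to $p$. There is a finite extension of $k_0$ whose maximal unramified pro-$p$ extension has Galois group isomorphic to $H$.
\end{theorem}

We combine these fields by the usual averaging over the cosets of a Sylow subgroup.

\begin{proposition}\label{prop:algebra}
Let $G$, $A$, and $k_0$ be as in Theorem~\ref{thm:classes}, and set $\Gamma:=A\rtimes G$. There are a nonzero \'etale $k_0$-algebra $E$, an unramified $\Gamma$-Galois algebra $L_0/E$, and a $G$-equivariant homomorphism $s:A\to\Cl(K_0)$, where $K_0:=L_0^A$, such that $\Art_{L_0/K_0}\circ s$ is an automorphism of $A$.
\end{proposition}

\begin{proof}
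Let $p$ divide $|A|$. Let $\pi_p:A\to A_p$ be the projection to the $p$-primary part, let $G_p$ be a Sylow $p$-subgroup of $G$, and set $\Gamma_p:=A_p\rtimes G_p\subset\Gamma$. By Theorem~\ref{thm:ozaki}, there is a finite extension $E_p/k_0$ whose maximal unramified pro-$p$ extension $L_p$ has group $\Gamma_p$. Set $K_p:=L_p^{A_p}$.

The Hilbert $p$-class field of $K_p$ contains $L_p$. It is also an unramified Galois $p$-extension of $E_p$, so it equals $L_p$. The Artin map is therefore a $G_p$-equivariant isomorphism from the $p$-primary part of $\Cl(K_p)$ to $A_p$. Composing its inverse with $\pi_p$ gives a $G_p$-equivariant map $\sigma_p:A\to\Cl(K_p)$ with $\Art_{L_p/K_p}\circ\sigma_p=\pi_p$.

Define
\[
E:=\prod_pE_p,\qquad L_0:=\prod_p\operatorname{Ind}_{\Gamma_p}^{\Gamma}L_p,
\]
where $p$ runs over the primes dividing $|A|$. Then $L_0/E$ is an unramified $\Gamma$-Galois algebra, and $L_p$ is a factor of $L_0$ with stabilizer $\Gamma_p$. Since $A\cap\Gamma_p=A_p$, the factor of $K_0$ below $L_p$ is $K_p$, and its stabilizer is $G_p$. The map $\Art_{L_0/K_0}$ restricts to $\Art_{L_p/K_p}$ on $\Cl(K_p)\subset\Cl(K_0)$.

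The homomorphism
\[
s:=\sum_p\ \sum_{g\in G/G_p}g\sigma_pg^{-1}
\]
is well defined and $G$-equivariant. Since the Artin map and each $\pi_p$ commute with $G$, we have
\[
\Art_{L_0/K_0}\circ s=\sum_p[G:G_p]\,\pi_p.
\]
This is an automorphism of $A$ because $p\nmid[G:G_p]$.
\end{proof}

\subsection{Passage to fields}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $L_0/E$ and $s$ be as in Proposition~\ref{prop:algebra}. For every sufficiently large $d$, Theorem~\ref{thm:deform} gives infinitely many fields $k$ of degree $d$ over $k_0$, each with fields $L\supset K\supset k$ and a map $j$. The $G$-extension $K/k$ is unramified. The composite of $G$-equivariant maps
\[
A\xrightarrow{\ s\ }\Cl(K_0)\xrightarrow{\ j\ }\Cl(K)\xrightarrow{\ \Art_{L/K}\ }A
\]
equals $\Art_{L_0/K_0}\circ s$, which is an automorphism. Hence $A$ is a direct summand of $\Cl(K)$.
\end{proof}

\section{Direct summands of unit groups}\label{sec:units}

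We now prove Theorem~\ref{thm:units} and Corollary~\ref{cor:applications}. We compare the cohomology of units with that of ideal classes through the id\`eles, following Iwasawa \cite{iwasawa} and Tate \cite{tate}. The error in this comparison is bounded independently of the field, so we can overcome it by using many copies of one finite module.

\subsection{From ideal classes to units}

We write $\wH^i$ for Tate cohomology and $Y^*:=\Hom_\Z(Y,\Z)$. We use three classical facts about a $\Z[G]$-lattice $Y$.
\begin{enumerate}[(a)]
\item If $W$ is a cohomologically trivial $G$-module, then so is $Y\otimes_\Z W$; see \cite[Chapter~IX, Section~7]{serre}.
\item If $C_K$ is the id\`ele class group of a $G$-extension $K/k$, then $\wH^i(G,Y)\cong\wH^{i+2}(G,Y\otimes_\Z C_K)$ for every $i$. This is the Tate--Nakayama theorem; see \cite[Chapter~IX, Section~8]{serre} and \cite{tate}.
\item Evaluation induces a perfect pairing of finite groups
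\[
\wH^0(G,Y)\times\wH^0(G,Y^*)\longrightarrow\Z/|G|\Z;
\]
see \cite[Chapter~XII, Section~6]{cartan-eilenberg}.
\end{enumerate}
We call an endomorphism of a lattice $M$ a \emph{trace} if it equals $\sum_{g\in G}gbg^{-1}$ for some $b\in\End_\Z(M)$.

\begin{proposition}\label{prop:stable}
For every finite group $G$ and every $\Z[G]$-lattice $M$, there is a finite $\Z[G]$-module $A_M$ with the following property. If $K/k$ is an unramified $G$-extension and $A_M$ is a direct summand of $\Cl(K)$, then there are $G$-equivariant homomorphisms
\[
M\xrightarrow{\ \iota\ }\calo_K^\times\xrightarrow{\ r\ }M
\]
such that $r\iota-1$ is a trace.
\end{proposition}

\begin{proof}
For a $G$-module $Y$, set
\[
T^i(Y):=\wH^i(G,\Hom_\Z(M,Y)).
\]
This is a right module over $\End_G(M)$ by precomposition. Since $M$ is free over $\Z$, a short exact sequence of $G$-modules gives a long exact sequence of these $\End_G(M)$-modules. The module $\Lambda:=T^0(M)$ is the quotient of $\End_G(M)$ by the traces.

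\emph{Step 1. The module $A_M$.}
Let $J$ be the quotient of $\Z[G]$ by its $G$-invariants. For any $G$-module $Y$, the sequence
\[
0\longrightarrow Y\longrightarrow\Z[G]\otimes_\Z Y\longrightarrow J\otimes_\Z Y\longrightarrow0
\]
gives $T^i(J\otimes_\Z Y)\cong T^{i+1}(Y)$. Thus the lattice $M_2:=J\otimes_\Z J\otimes_\Z M$ satisfies $T^{-2}(M_2)\cong\Lambda$. Since $|G|$ kills Tate cohomology, $T^{-2}(M_2)$ injects into $T^{-2}(M_2/|G|M_2)$.

Let $\rho$ be the rank of $M$, and define
\[
e:=|\wH^{-4}(G,M^*)|\cdot|G|^\rho,\qquad A_M:=(M_2/|G|M_2)^{\oplus e}.
\]
If $A_M$ is a direct summand of $\Cl(K)$, then $T^{-2}(\Cl(K))$ contains a submodule isomorphic to $\Lambda^{\oplus e}$.

\emph{Step 2. The comparison with units.}
Write $U:=\calo_K^\times$, let $\mu$ be its torsion subgroup, and set $\overline U:=U/\mu$. Let
\[
W:=\prod_{w\nmid\infty}\calo_{K_w}^\times\times\prod_{w\mid\infty}K_w^\times
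\]
be the group of unit id\`eles, and set $Q:=W/U$. We have exact sequences
\begin{gather*}
0\longrightarrow U\longrightarrow W\longrightarrow Q\longrightarrow0,\\
0\longrightarrow Q\longrightarrow C_K\longrightarrow\Cl(K)\longrightarrow0.
\end{gather*}
The units of an unramified extension of local fields are cohomologically trivial, and the archimedean places split in $K/k$. Hence $W$ is cohomologically trivial, and $T^i(W)=0$ for all $i$ by (a). We obtain an $\End_G(M)$-linear map
\[
\beta:T^{-2}(\Cl(K))\longrightarrow T^{-1}(Q)\cong T^0(U)\longrightarrow T^0(\overline U).
\]

The kernel of the first arrow is a quotient of $T^{-2}(C_K)$, which is isomorphic to $\wH^{-4}(G,M^*)$ by (b). The kernel of the last arrow is a quotient of $T^0(\mu)$. Since $\mu$ is cyclic, $T^0(\mu)$ is generated by $\rho$ elements, and it is killed by $|G|$. Therefore $|\ker\beta|\leq e$.

\emph{Step 3. The map $\iota$.}
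The $e$ summands of $\Lambda^{\oplus e}$ have pairwise trivial intersections, while $\ker\beta$ has fewer than $e$ nonzero elements. So $\beta$ is injective on one of these summands. Take the element $1\in\Lambda$ in that summand, and represent its image in $T^0(U)$ by a $G$-equivariant map $\iota:M\to U$. Let $\overline\iota:M\to\overline U$ be the induced map. By linearity, the restriction of $\beta$ to the chosen summand is
\begin{equation}\label{eq:injective}
\Lambda\longrightarrow T^0(\overline U),\qquad a\longmapsto\overline\iota a.
\end{equation}
In particular, this map is injective.

\emph{Step 4. The map $r$.}
The pairing $(r,f)\mapsto\tr(rf)$ makes the lattices $\Hom_\Z(\overline U,M)$ and $\Hom_\Z(M,\overline U)$ dual to each other. In the same way, $\End_\Z(M)$ is self-dual. Under the resulting perfect pairings (c), the dual of the injection in Equation~\ref{eq:injective} is
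\[
\wH^0(G,\Hom_\Z(\overline U,M))\longrightarrow\Lambda,\qquad r\longmapsto r\overline\iota.
\]
This map is therefore surjective. Choose a $G$-equivariant map $\overline U\to M$ that represents a preimage of $1$, and let $r$ be its composite with $U\to\overline U$. Then $r\iota-1$ is a trace.
\end{proof}

\subsection{Removing the trace}

To pass from Proposition~\ref{prop:stable} to an exact splitting over $\Z$, we use the following local-global theorem.

\begin{theorem}[{Roiter--Jacobinski; see \cite[Theorem~31.32]{curtis-reiner}}]\label{thm:roiter}
Let $M$ and $M'$ be $\Z[G]$-lattices. Suppose that
\begin{itemize}
\item $\Z_p\otimes_\Z M$ is a direct summand of $\Z_p\otimes_\Z M'$ for every prime $p$; and
\item every simple $\Q[G]$-module that occurs in $\Q\otimes_\Z M$ occurs with strictly larger multiplicity in $\Q\otimes_\Z M'$.
\end{itemize}
Then $M$ is a direct summand of $M'$.
\end{theorem}

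\begin{proof}[Proof of Theorem~\ref{thm:units}]
\emph{Step 1. Enlarging the group.}
We may assume that $A\neq0$. Let $C$ be a cyclic group of order $2|G|$, and set
\[
G':=G\times C,\qquad M_1:=M\oplus\Z[G].
\]
Regard $M_1$ and $A$ as $G'$-modules on which $C$ acts trivially. Let $A_{M_1}$ be the finite $\Z[G']$-module given by Proposition~\ref{prop:stable} for $G'$ and $M_1$.

By Theorem~\ref{thm:classes} with $k_0=\Q(i)$, there are infinitely many unramified $G'$-extensions $K/k'$, with $[K:\Q]$ fixed, such that $A\oplus A_{M_1}$ is a direct summand of $\Cl(K)$. Infinitely many fields $K$ occur, since a number field has only finitely many subfields. Set $k:=K^G$. Then $K/k$ is an unramified $G$-extension, and $A$ is a direct summand of $\Cl(K)$.

Proposition~\ref{prop:stable} gives $G'$-equivariant maps $\iota:M_1\to\calo_K^\times$ and $r:\calo_K^\times\to M_1$, together with $b\in\End_\Z(M_1)$, such that
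\[
r\iota=1+\sum_{g\in G'}gbg^{-1}=1+2|G|\sum_{g\in G}gbg^{-1}.
\]
The second equality holds because $C$ acts trivially on $M_1$. Hence $\Delta:=\det(r\iota)$ is congruent to $1$ modulo $2|G|$, so it is nonzero and prime to $|G|$. Let $\alpha\in\End_G(M_1)$ be the adjugate of $r\iota$. Then $r\iota\alpha=\Delta$.

\emph{Step 2. Splitting off the image of $r$.}
Set $M':=r(\calo_K^\times)$, so that $\Delta M_1\subset M'\subset M_1$. Consider the extension of $\Z[G]$-modules
\[
0\longrightarrow\ker r\longrightarrow\calo_K^\times\xrightarrow{\ r\ }M'\longrightarrow0.
\]
Since $M'$ is free over $\Z$, its class lies in $H^1(G,\Hom_\Z(M',\ker r))$ and is killed by $|G|$. The class is also killed by $\Delta$, because the restriction of $\iota\alpha$ to $M'$ lifts multiplication by $\Delta$. The extension therefore splits, and $M'$ is a direct summand of $\calo_K^\times$.

\emph{Step 3. Splitting off $M$.}
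If $p\nmid\Delta$, then $\Z_p\otimes_\Z M'=\Z_p\otimes_\Z M_1$. If $p\mid\Delta$, then $p\nmid|G|$, so $\Z_p[G]$ is a maximal order. In that case the two completions are isomorphic because they span the same $\Q_p[G]$-module. Thus $\Z_p\otimes_\Z M$ is a direct summand of $\Z_p\otimes_\Z M'$ for every $p$. Moreover,
\[
\Q\otimes_\Z M'\cong(\Q\otimes_\Z M)\oplus\Q[G].
\]
By Theorem~\ref{thm:roiter}, $M$ is a direct summand of $M'$, and hence of $\calo_K^\times$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
For (i), let $Y$ be a $\Z_p[G]$-lattice. Since $\Q_p[G]$ is semisimple, there is a $\Z_p[G]$-lattice $Y'$ such that $Y\oplus Y'$ is a full lattice in $\Q_p[G]^n$ for some $n$. Then $M:=(Y\oplus Y')\cap\Z[1/p][G]^n$ is a $\Z[G]$-lattice with $\Z_p\otimes_\Z M\cong Y\oplus Y'$. We apply Theorem~\ref{thm:units} to $M$.

For (ii), Theorem~\ref{thm:units} shows that every indecomposable $\Z[G]$-lattice occurs. The assertion is therefore the theorem of Jones \cite{jones} recalled in the introduction.

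For (iii), Iwasawa \cite{iwasawa} identifies the capitulation kernel of an unramified $G$-extension $K/k$ with $H^1(G,\calo_K^\times)$, which is killed by $|G|$. Conversely, let $H$ be a finite abelian group killed by $|G|$, with trivial $G$-action. Let $M$ be the kernel of a surjection $\Z[G]^n\to H$. Then
\[
H^1(G,M)\cong\wH^0(G,H)=H.
\]
For the extensions given by Theorem~\ref{thm:units}, the lattice $M$ is a direct summand of $\calo_K^\times$. Hence $H$ is a direct summand of $H^1(G,\calo_K^\times)$.
\end{proof}

\end{document}
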